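\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Fn}{\mathsf{F}_n}
\newcommand{\Sn}{\mathsf{S}_n}
\newcommand{\sub}{\mathsf{s}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\one}{\vec{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ca}{\mathsf{a}}
\newcommand{\cb}{\mathsf{b}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\ck}{\mathsf{k}}
\newcommand{\cu}{\mathsf{u}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title[Finite-variable fragments of lattice-valued logics]
{Finite-variable fragments of lattice-valued first-order logics}
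\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every variety of lattices determines a first-order logic, with conjunction and the universal quantifier interpreted by meets, and disjunction and the existential quantifier by joins. For classical logic, theorems of Monk and Johnson rule out a finite axiomatization of the $n$-variable fragment when $n\ge 3$. The corresponding problem is solved here for all varieties of lattices and all $n\ge 4$: the $n$-variable fragment is finitely axiomatizable if and only if the variety is trivial or consists of all lattices. The positive part holds for every $n$, and also for orthologic, and follows from a functional representation theorem for polyadic lattices. For the negative part, it is shown that a finite axiomatization forces the variety to contain, one after another, the members of a sequence of finite lattices that satisfies no non-trivial equation.
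\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The $n$-variable fragment of a first-order logic consists of those of its consequences that can be written with the variables $x_1,\dots,x_n$, which may be quantified any number of times. If quantifiers and substitutions of variables are regarded as unary operations, the fragment becomes the equational logic of a class of algebras of functions from $n$-tuples of individuals to truth values. A proof in the full logic may need further variables, so it is a substantial question whether finitely many axiom and rule schemes of the fragment itself suffice.

For classical logic and $n\ge3$ they do not, as was shown by Monk~\cite{Mon69} for cylindric algebras and by Johnson~\cite{Joh69} for polyadic algebras. These theorems led to a long search for settings where finite axiomatizability can be recovered (see~\cite{Nem91}). Discarding connectives does not help as long as there are just two truth values: Hodkinson and Mikul\'as~\cite{HM00} proved non-finite axiomatizability for all subreducts of representable cylindric algebras of dimension at least three that retain intersection and the cylindrifications. When truth values range over a variety of lattice-based algebras, the known positive results mostly concern one variable. Bezhanishvili and Harding~\cite{BH02} used superamalgamation to represent monadic Heyting algebras as algebras of functions, and Cintula, Metcalfe, and Tokuda~\cite{CMT24} extended this result to all varieties with the superamalgamation property, including the variety of all lattices. Lin and McDonald~\cite{LM25} treated monadic ortholattices, answering a question of Harding~\cite{Har22}.\footnote{A representation of substitution-free ortholattices with several quantifiers is also stated in~\cite{LM25}. It is deduced from the monadic case via algebras in which all quantifiers act on the same coordinate, and is not used here.} To our knowledge, the finite axiomatizability of the $n$-variable fragment has not been determined for any non-trivial variety of lattices and any $n\ge2$.

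In this paper, we settle this problem for every variety of lattices and every $n\ge4$. In Section~\ref{s:logics}, we define the logics and their algebras. In Section~\ref{s:representation}, we prove that a lattice or ortholattice with quantifiers and substitutions satisfying finitely many Halmos-style equations is always an algebra of functions. Hence the analogue of the Monk--Johnson theorem fails for lattice logic and orthologic in every finite dimension. As in~\cite{BH02,CMT24}, we glue together copies of the given algebra and evaluate a quantifier by passing to a fresh copy. Here, however, the copies overlap along all faces of a tuple and must be amalgamated simultaneously.

The remainder of the paper shows that no other non-trivial variety of lattices behaves in this way. In Section~\ref{s:sequence}, we construct finite lattices $\alg{T}_0,\alg{T}_1,\dots$ that generate the variety of all lattices. In Section~\ref{s:almost}, we associate with any finite lattice $\alg{G}$ a sequence of finite algebras that eventually satisfies each universal sentence true of the algebras of functions over the variety generated by $\alg{G}$. In Section~\ref{s:classification}, we show that if one of the algebras associated with $\alg{T}_m$ satisfies all $n$-variable equations valid over a variety $\V$, then $\alg{T}_{m+1}\in\V$, and deduce the classification (Theorem~\ref{t:main}). The use of non-representable algebras that approximate representable ones goes back to Monk. The strategy of forcing ever larger finite lattices into a variety is that of Day and Je\v{z}ek's classification of the lattice varieties with the amalgamation property~\cite{DJ84}, although our inductive step is different. Finally, in Section~\ref{s:concluding}, we describe the cases that remain open.

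\section{Lattice-valued logics and their algebras}\label{s:logics}

Fix $n\ge1$ and let $[n]:=\{1,\dots,n\}$. We regard a tuple $x\in X^n$ as a map $[n]\to X$, write $x\sigma$ for its composition with a map $\sigma\colon[n]\to[n]$, and write $x[i\mapsto u]$ for the result of replacing its $i$th entry by $u$.

Formulas are built from countably many $n$-ary predicate symbols and variables $x_1,x_2,\dots$ using $\land,\lor,\forall,\exists$. For a lattice $\alg{L}$, an \emph{$\alg{L}$-structure} consists of a non-empty set $X$ and a map $X^n\to L$ for each predicate symbol. Quantifiers are evaluated by meets and joins in $\alg{L}$, and the structure is \emph{safe} if all the meets and joins needed to evaluate formulas exist (see~\cite{Haj98}). An equation $\varphi\approx\psi$ holds in a safe structure if $\varphi$ and $\psi$ have the same value under every assignment. The \emph{first-order logic over} a variety $\V$ of lattices is the consequence relation on equations determined by the safe $\alg{L}$-structures with $\alg{L}\in\V$. Its \emph{$n$-variable fragment} is the restriction to formulas containing only $x_1,\dots,x_n$.

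An \emph{$n$-algebra} is a lattice expanded with unary operations $\exists_i$ and $\forall_i$ for $i\in[n]$, and $\sub_\sigma$ for $\sigma\colon[n]\to[n]$. It is \emph{functional over $\alg{L}$} if its lattice reduct is a sublattice of $\alg{L}^{X^n}$ for some non-empty set $X$, and
\[
(\sub_\sigma f)(x)=f(x\sigma),\quad
(\exists_if)(x)=\bigvee_{u\in X}f(x[i\mapsto u]),\quad
(\forall_if)(x)=\bigwedge_{u\in X}f(x[i\mapsto u]),
\]
where these joins and meets are required to exist in $\alg{L}$. Such an algebra is \emph{safe} if every $\alg{L}$-structure on $X$ that interprets the predicate symbols by its elements is safe. This is automatic if $\alg{L}$ is complete. Let $\Fn(\V)$ be the class of isomorphic copies of functional algebras over members of $\V$, and $\Sn(\V)$ the class of isomorphic copies of the safe ones.

Formulas in $x_1,\dots,x_n$ are translated into terms by replacing $P(x_{\sigma(1)},\dots,x_{\sigma(n)})$ with $\sub_\sigma p$, $\exists x_i$ with $\exists_i$, and $\forall x_i$ with $\forall_i$. Conversely, every term is equivalent to such a translation, since the equations in Section~\ref{s:representation} allow substitutions to be pushed inwards. The values of the $n$-variable formulas in a safe structure form a safe functional algebra, so the $n$-variable fragment over $\V$ is just equational consequence in $\Sn(\V)$. Axiom schemes correspond to equations and rule schemes to quasi-equations. We therefore call the fragment \emph{finitely axiomatizable} if some finite set of equations and quasi-equations valid in $\Sn(\V)$ implies all the equations valid in $\Sn(\V)$. Our results hold equally with $\Fn(\V)$ in place of $\Sn(\V)$, that is, if only $n$-variable formulas are required to have values.

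\begin{lemma}\label{l:classes}
Let $\V$ be a variety of lattices.
\begin{enumerate}
\item[(a)] Every $n$-algebra satisfying the equations valid in $\Fn(\V)$ is a homomorphic image of a member of $\Fn(\V)$.
\item[(b)] Every first-order sentence true in $\Sn(\V)$ follows from a universal sentence true in $\Sn(\V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both classes are closed under subalgebras. If $\alg{B}_k$ is functional over $\alg{L}_k$ with domain $X_k$ for each $k\in K$, then coordinatewise evaluation represents $\prod_k\alg{B}_k$ as a functional algebra over $\prod_k\alg{L}_k$ with domain $\prod_kX_k$. So (a) follows from Birkhoff's theorem. For (b), regard a safe functional algebra, its lattice of values, and its domain as a three-sorted structure with an evaluation map. Being functional and safe is expressed by a set of first-order sentences about this structure, so $\Sn(\V)$ is closed under ultraproducts. It is therefore axiomatized by universal sentences, and (b) follows by compactness.
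\end{proof}

\begin{example}\label{e:distributive}
The logic over the variety of distributive lattices is weaker than the positive fragment of classical logic. For instance, $\varphi\land\exists x\,\psi\approx\exists x(\varphi\land\psi)$, with $x$ not free in $\varphi$, fails over the lattice of closed subsets of $\mathbb{R}$, where $\{0\}\land\bigvee_{k\ge1}\{1/k\}=\{0\}$. So even this case is not covered by the results on algebras of relations mentioned above.
\end{example}

\section{A representation theorem for polyadic lattices}\label{s:representation}

We call an $n$-algebra a \emph{polyadic lattice} if it satisfies the following finitely many equations, adapted from Halmos's axioms for polyadic algebras~\cite{Hal62}:
\begin{enumerate}
\item[(P1)] $\forall_ia\le a\le\exists_ia$, \ $\forall_i(a\land b)=\forall_ia\land\forall_ib$, \ $\exists_i(a\lor b)=\exists_ia\lor\exists_ib$, \ $\forall_i\exists_i=\exists_i$, \ $\exists_i\forall_i=\forall_i$;
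\item[(P2)] $\exists_i\exists_j=\exists_j\exists_i$ and $\forall_i\forall_j=\forall_j\forall_i$;
\item[(P3)] $\sub_\sigma$ is a lattice endomorphism, $\sub_{\mathrm{id}}=\mathrm{id}$, and $\sub_\sigma\sub_\tau=\sub_{\sigma\tau}$;
\item[(P4)] $\sub_\sigma\exists_i=\sub_\tau\exists_i$, if $\sigma$ and $\tau$ agree outside $\{i\}$;
\item[(P5)] $\exists_j\sub_\sigma=\sub_\sigma\exists_i$ and $\forall_j\sub_\sigma=\sub_\sigma\forall_i$, if $\sigma^{-1}(j)=\{i\}$;
\item[(P6)] $\exists_j\sub_\sigma=\sub_\sigma$, if $\sigma^{-1}(j)=\emptyset$.
\end{enumerate}
For $n=1$, these are the m-lattices of~\cite{CMT24}. A \emph{polyadic ortholattice} is a polyadic lattice with bounds and an orthocomplementation ${}'$ such that $\sub_\sigma(a')=(\sub_\sigma a)'$ and $\forall_i(a')=(\exists_ia)'$. Functional algebras over lattices are polyadic lattices. Functional algebras over ortholattices, with the additional operations defined pointwise, are polyadic ortholattices.

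For $J\subseteq[n]$, let $\exists_J$ and $\forall_J$ denote the composites of the $\exists_j$ and of the $\forall_j$, respectively, for $j\in J$. By (P1), $\exists_Ja\le b$ if and only if $a\le\forall_Jb$. By (P2) and (P4), $\sub_\sigma\exists_J$ depends only on the values of $\sigma$ outside $J$.

\begin{theorem}\label{t:representation}
Every polyadic lattice is isomorphic to a functional algebra over a complete lattice, and every polyadic ortholattice is isomorphic to a functional algebra over a complete ortholattice.
\end{theorem}
\begin{proof}
Let $\alg{A}$ be a polyadic lattice and $X$ an infinite set. In this proof, $x,y,z$ denote injective tuples in $X^n$. Given $x$ and $y$, let $J:=\{i\mid x_i\notin\ran y\}$ and choose a permutation $\pi$ of $[n]$ with $y_{\pi(i)}=x_i$ for $i\notin J$. The map $t_{xy}:=\sub_\pi\exists_J$ does not depend on the choice of $\pi$, and we define for $a,b\in A$,
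\[
(a,x)\sqsubseteq(b,y)\ :\Longleftrightarrow\ t_{xy}a\le b.
\]
Clearly, $t_{xx}=\mathrm{id}$. Let $t_{yz}=\sub_\rho\exists_{J'}$ and $t_{xz}=\sub_\lambda\exists_{J''}$. The set $K:=J\cup\pi^{-1}[J']$ consists of those $i$ with $x_i\notin\ran y\cap\ran z$. So $J''\subseteq K$, and $\rho\pi$ and $\lambda$ agree outside $K$. Using (P5),
\[
t_{xz}a\le\sub_\lambda\exists_Ka=\sub_{\rho\pi}\exists_Ka=t_{yz}t_{xy}a.
\]
Hence $\sqsubseteq$ is a preorder. Let $P$ be the quotient poset, with elements $[a,x]$. Since $t_{yx}=\sub_{\pi^{-1}}\exists_{\pi[J]}=\exists_J\sub_{\pi^{-1}}$, we have
\begin{equation}\label{eq:order}
[a,x]\le[b,y]\iff\exists_Ja\le\sub_{\pi^{-1}}b,\qquad
[b,y]\le[a,x]\iff\sub_{\pi^{-1}}b\le\forall_Ja.
\end{equation}
It follows that each map $a\mapsto[a,x]$ is an order embedding that sends binary joins and meets in $\alg{A}$ to joins and meets in $P$.

Next, suppose that $I\subseteq[n]$ has at most one element, that $c=\exists_Ic$, and that $x\sigma$ and $y\tau$ agree outside $I$. For $j\in J$, we have $\sigma^{-1}(j)\subseteq I$, and so $\exists_j\sub_\sigma c=\sub_\sigma c$, by (P5) or (P6). Also, $\pi\sigma$ and $\tau$ agree outside $I$. Hence $t_{xy}\sub_\sigma c=\sub_\tau c$ and, by symmetry,
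\begin{equation}\label{eq:glue}
[\sub_\sigma c,x]=[\sub_\tau c,y].
\end{equation}
Every $w\in X^n$ has the form $x\sigma$. By~\eqref{eq:glue} with $I=\emptyset$, we may define $\hat a\colon X^n\to P$ by $\hat a(x\sigma):=[\sub_\sigma a,x]$. The map $a\mapsto\hat a$ is injective and preserves $\land$, $\lor$, and, by (P3), each $\sub_\tau$.

Now consider $a\in A$, $i\in[n]$, and $w\in X^n$. By~\eqref{eq:glue} with $I=\{i\}$, the function $\widehat{\exists_ia}$ does not depend on its $i$th argument. So $\widehat{\exists_ia}(w)$ is an upper bound of $\{\hat a(w[i\mapsto u])\mid u\in X\}$. Let $[b,y]$ be any upper bound. Choose $u\notin\ran w\cup\ran y$ and write $w[i\mapsto u]=x\sigma$. Then $j:=\sigma(i)$ belongs to $J$ and $\sigma^{-1}(j)=\{i\}$, so
\[
\exists_J\sub_\sigma\exists_ia=\exists_J\exists_j\sub_\sigma a=\exists_J\sub_\sigma a.
\]
By~\eqref{eq:order}, $[\sub_\sigma a,x]\le[b,y]$ therefore yields $\widehat{\exists_ia}(w)=[\sub_\sigma\exists_ia,x]\le[b,y]$. So $\widehat{\exists_ia}(w)$ is the join of this set in $P$. In the same way, using $\exists_i\forall_i=\forall_i$ and the second half of~\eqref{eq:order}, $\widehat{\forall_ia}(w)$ is its meet. The embedding of $P$ into its MacNeille completion preserves all existing joins and meets, which proves the first claim.

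If $\alg{A}$ is a polyadic ortholattice, then~\eqref{eq:order} shows that $P$ has bounds $[0,x]$ and $[1,x]$ and that $[a,x]':=[a',x]$ is a well-defined orthocomplementation. The MacNeille completion of an orthocomplemented poset is an ortholattice under an extension of its orthocomplementation~\cite{Mac64}, and the second claim follows.
\end{proof}

\begin{corollary}\label{c:positive}
For every $n\ge1$, the $n$-variable fragments of the first-order logics over all lattices and over all ortholattices coincide with equational consequence in polyadic lattices and polyadic ortholattices, respectively. In particular, they are finitely axiomatizable.
\end{corollary}

\section{A generating sequence of finite lattices}\label{s:sequence}

Let $2^m$ be the set of binary sequences $\nu=(\nu_0,\dots,\nu_{m-1})$, let $\nu|i:=(\nu_0,\dots,\nu_{i-1})$, and let $\one$ denote a sequence of $1$s. Given $q=(\beta_0,\dots,\beta_{m-1})$ with $\beta_i\subseteq2^i$, a \emph{$q$-move} changes a single entry $\nu_i$ of some $\nu\in2^m$. It may always \emph{lower} $\nu_i$ from $1$ to $0$, and it may \emph{raise} $\nu_i$ from $0$ to $1$ if $\nu|i\in\beta_i$. Let $\cl_q(R)$ be the set of sequences reachable from $R\subseteq2^m$ by finitely many $q$-moves. Note that unions, as well as intersections, of $q$-closed sets are $q$-closed.

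Let $T_{-1}$ contain just the empty tuple and define, for $m\ge0$,
\[
T_m:=\{(q,\beta)\mid q\in T_{m-1}\text{ and }\beta\subseteq2^m\text{ is $q$-closed}\}.
\]
Under componentwise inclusion, this is a finite lattice $\alg{T}_m$, where
\[
(q,\beta)\land(q',\beta')=(q\land q',\beta\cap\beta'),\qquad
(q,\beta)\lor(q',\beta')=(q\lor q',\cl_{q\lor q'}(\beta\cup\beta')).
\]
For example, $\alg{T}_0$ is the two-element chain and $\alg{T}_1$ is the pentagon.

We will need a description of $\alg{T}_{m+1}$ in terms of $\alg{T}_m$. For $(q,\beta,\delta)\in T_{m+1}$, let $\alpha:=\{\nu\mid(\nu,1)\in\delta\}$ and $\gamma:=\{\nu\mid(\nu,0)\in\delta\}$. This identifies $T_{m+1}$ with the set of quadruples $(q,\alpha,\beta,\gamma)$ such that
\begin{equation}\label{eq:quad}
(q,\alpha),(q,\beta),(q,\gamma)\in T_m\quad\text{and}\quad\beta\cap\gamma\subseteq\alpha\subseteq\gamma.
\end{equation}
Meets of quadruples are componentwise. The join of $(q,\alpha,\beta,\gamma)$ and $(q',\alpha',\beta',\gamma')$ has components $q''=q\lor q'$ and
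\begin{equation}\label{eq:join}
\beta''=\cl_{q''}(\beta\cup\beta'),\quad\gamma''=\cl_{q''}(\gamma\cup\gamma'),\quad
\alpha''=\cl_{q''}(\alpha\cup\alpha')\cup(\beta''\cap\gamma'').
\end{equation}
The inclusions in~\eqref{eq:quad} are those familiar from tensor products with the pentagon (see~\cite{GW01}).

To refute equations in these lattices, fix a finite set of variables and consider lattice terms $s,t,\dots$ in these variables, writing $s\le t$ if this inequality holds in all lattices. Variables have depth $1$. A \emph{system of size $m$} is an evaluation of the variables in $\alg{T}_{m-1}$. It gives each term $t$ a value $q=(\beta_0(t),\dots,\beta_{m-1}(t))$, and we speak of $t$-moves and $\cl_t$ instead of $q$-moves and $\cl_q$. If $s\le t$, then every $s$-move is a $t$-move. A possibly empty sequence $t_1,\dots,t_l$ \emph{leads from $R$ to $\nu$} if $\nu\in\cl_{t_l}\cdots\cl_{t_1}(R)$.

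Given sets $R_z\subseteq2^m$, one for each variable $z$, a system of size $m$ extends to a system of size $m+1$ by setting $\beta_m(z):=\cl_z(R_z)$. We say that $\beta_m$ is \emph{generated} by the sets $R_z$. If $R_z=R$ for all $z$, we denote $\beta_m(t)$ by $\rho_R(t)$, noting that $\cl_t(R)\subseteq\rho_R(t)$.

\begin{lemma}\label{l:branch}
If $t$ has depth at most $d$, $s\not\le t$, and $\nu\in\rho_R(t)$, then some sequence of at most $d$ subterms $t'$ of $t$, each satisfying $s\not\le t'$, leads from $R$ to $\nu$.
\end{lemma}
\begin{proof}
By induction on $t$. If $t$ is a variable, take the sequence $t$. If $t=t_1\land t_2$, then $s\not\le t_i$ for some $i$, and $\nu\in\rho_R(t_i)$. If $t=t_1\lor t_2$, then $\nu$ is reached by $t$-moves from some $\mu\in\rho_R(t_i)$. Since $s\not\le t_i$, we can append $t$ to the sequence obtained for $\mu$.
\end{proof}

Let $\cB$ and $\cA$ be systems of sizes $m$ and $m'$, and let $R\subseteq2^m$. We define a system $\cB*_R\cA$ of size $m+m'$ by extending $\cB$ successively, for $j=0,\dots,m'-1$, with the component $\beta_{m+j}$ generated by the sets $R\times\beta^{\cA}_j(z)$. In the next lemma, $\rho_R$ is computed in $\cB$.

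\begin{lemma}\label{l:product}
For any term $t$, the $t$-moves of $\cB*_R\cA$ at $(\mu,\nu)\in2^m\times2^{m'}$ have the following properties.
\begin{enumerate}
\item[(a)] The moves that change $\mu$ are exactly the $t$-moves of $\cB$ at $\mu$.
\item[(b)] A move that changes $\nu$ is a $t$-move of $\cA$ at $\nu$, and if it raises an entry, then $\mu\in\rho_R(t)$.
\item[(c)] If $\mu\in R$, then every $t$-move of $\cA$ at $\nu$ is available.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate, and (b) and (c) follow from the inclusions
\[
R\times\beta_j^{\cA}(t)\ \subseteq\ \beta_{m+j}(t)\ \subseteq\ \rho_R(t)\times\beta_j^{\cA}(t).
\]
Assume that these hold for all terms and all indices smaller than $j$. Then the right-hand set is closed under $t$-moves, and for each $\mu\in R$, the set $\{\nu\mid(\mu,\nu)\in\beta_{m+j}(t)\}$ is closed under the $t$-moves of $\cA$. Both inclusions for $j$ now follow by induction on $t$, using these closure properties when $t$ is a variable or a join, and taking intersections when $t$ is a meet.
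\end{proof}

\begin{lemma}\label{l:far}
Fix $d\ge1$. For every term $s$ and $N\ge1$, there exist a system, of size $m$ say, and $R\subseteq2^m$ such that
\begin{enumerate}
\item[(i)] $\one\in\cl_s(R)$;
\item[(ii)] no sequence of at most $N$ terms $t$, each of depth at most $d$ and satisfying $s\not\le t$, leads from $R$ to $\one$.
\end{enumerate}
\end{lemma}
\begin{proof}
We proceed by induction on $s$. All terms in the sequences below have depth at most $d$. If $s$ is a variable, take the system of size $1$ in which $\beta_0(z)$ is non-empty only for the variable $z=s$, and let $R:=\{(0)\}$. This suffices, since $\beta_0(t)\ne\emptyset$ implies $s\le t$.

Suppose that $s=s_1\land s_2$. For $i=1,2$, let $\cA_i$ and $R_i$ be given by the induction hypothesis for $s_i$ and $N+d$. Let $\cB:=\cA_1*_U\cA_2$, where $U$ is the set of all binary sequences whose length is the size of $\cA_1$. By Lemma~\ref{l:product}, the moves of $\cB$ are just the moves of its two factors. Let
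\[
S:=(R_1\times\{\one\})\cup(\{\one\}\times R_2).
\]
Then $\one\in\rho_S(s_1)\cap\rho_S(s_2)=\rho_S(s)$. Moreover, $s\not\le t$ implies $s_1\not\le t$ and $s_2\not\le t$, so no sequence of at most $N+d$ such terms leads from $S$ to $\one$. Extend $\cB$ with the component $\rho_S$ and let $R:=\{(\one,0)\}$. Then (i) holds. If $t_1,\dots,t_l$ violated (ii), then some $t_i$-move would raise the last entry at a point $(\mu,0)$ such that $\mu\in\rho_S(t_i)$ and $t_i,\dots,t_l$ leads from $\{\mu\}$ to $\one$ in $\cB$. Prefixing the sequence given by Lemma~\ref{l:branch} yields a contradiction.

Suppose that $s=s_1\lor s_2$. Let $N':=N+2Nd$ and, for $i=1,2$, let $\cA_i$ and $R_i$ be given by the induction hypothesis for $s_i$ and $N'$. Let $\varepsilon(k)$ be $1$ for odd $k$ and $2$ for even $k$, and define
\[
\cB_1:=\cA_1,\quad S_1:=R_1,\qquad
\cB_{k+1}:=\cB_k*_{S_k}\cA_{\varepsilon(k+1)},\quad S_{k+1}:=S_k\times R_{\varepsilon(k+1)}.
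\]
By Lemma~\ref{l:product}(c), every point of $S_k\times\{\one\}$ is reachable from $S_{k+1}$ by $s$-moves. Hence, by part (a) and induction, $\one\in\cl_s(S_k)$ for all $k$.

Call a possibly empty sequence of terms an \emph{$i$-block} if $s_i\not\le t$ for each of its members $t$. Say that a sequence has \emph{pattern $k$} if it consists of an $\varepsilon(k)$-block, followed by an $\varepsilon(k-1)$-block, and so on, down to an $\varepsilon(1)$-block. We claim that no sequence of pattern $k$ and length at most $N'-kd$ leads from $S_k$ to $\one$ in $\cB_k$.

This is clear for $k=1$. Suppose that $t_1,\dots,t_l$ is a counterexample for $k+1$, and fix a corresponding series of moves. By Lemma~\ref{l:product}(b) and the choice of $\cA_{\varepsilon(k+1)}$, the second component is not $\one$ at the end of the first block. So one of its entries is raised by a $t_i$-move, where $t_i$ lies in a later block, say a $j$-block. At that moment the first component $\mu$ belongs to $\rho_{S_k}(t_i)$, and $t_i,\dots,t_l$ leads from $\{\mu\}$ to $\one$ in $\cB_k$. By Lemma~\ref{l:branch}, a $j$-block of length at most $d$ leads from $S_k$ to $\mu$. Prefixing it to $t_i,\dots,t_l$ gives a counterexample for $k$, and the claim follows.

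Finally, $s\not\le t$ implies $s_1\not\le t$ or $s_2\not\le t$, so every sequence of at most $N$ such terms has pattern $2N$. Hence $\cB_{2N}$ and $S_{2N}$ satisfy (i) and (ii).
\end{proof}

\begin{theorem}\label{t:generate}
The lattices $\alg{T}_m$ ($m\ge0$) generate the variety of all lattices.
\end{theorem}
\begin{proof}
Suppose that $s\not\le t$, and apply Lemma~\ref{l:far} with both $d$ and $N$ equal to the depth of $t$. Then $\one\in\rho_R(s)$, while $\one\notin\rho_R(t)$, by Lemma~\ref{l:branch}. Extending the system with the component $\rho_R$ yields an evaluation in $\alg{T}_m$ that refutes $s\le t$.
\end{proof}

\section{A family of almost functional algebras}\label{s:almost}

From now on, let $n\ge4$ and $r\ge2$. A \emph{labelling} of a set consists of the following data.
\begin{itemize}
\item Each point is either \emph{active}, or \emph{idle}, or has exactly one \emph{colour} from $[n]$. A tuple $\bar w=(w_3,\dots,w_n)$ in which each $w_i$ has colour $i$ is called a \emph{stem}.
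\item Some pairs $(v,y)$, where $v$ has colour $2$ and $y$ is active, are \emph{edges}.
\item Each pair $(\bar w,y)$, where $\bar w$ is a stem and $y$ is active, has a \emph{height} $\ell(\bar w,y)\in\{0,\dots,r-1\}$.
\end{itemize}
A \emph{network} is a labelling such that
\begin{enumerate}
\item[(N1)] if some point has colour $1$, then all heights are even;
\item[(N2)] if $(v,y)$ is an edge, then all heights $\ell(\bar w,y)$ are odd.
\end{enumerate}
For even $e\le r-2$, an \emph{$e$-network} is defined in the same way, except that (N2) also permits the height $e$. Both notions are preserved by restricting to a subset and by adding idle points. In any labelling, we define the following \emph{basic relations}, for $i\in[n]$ and $0\le k\le r$:
\begin{align*}
C_i(w)&\ :\Longleftrightarrow\ w\text{ has colour }i;\\
I(y)&\ :\Longleftrightarrow\ y\text{ is not active};\\
E(v,y)&\ :\Longleftrightarrow\ C_2(v),\text{ and either $I(y)$ or $(v,y)$ is an edge};\\
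F(u,v,y)&\ :\Longleftrightarrow\ C_1(u),\ C_2(v),\text{ and $(v,y)$ is not an edge};\\
H_k(\bar w,y)&\ :\Longleftrightarrow\ \bar w\text{ is a stem, and either $I(y)$ or }\ell(\bar w,y)\ge k.
\end{align*}
Every network satisfies the following implications, where $k<r$:
\begin{equation}\label{eq:laws}
\begin{gathered}
C_1(u)\land C_2(v)\to E(v,y)\lor F(u,v,y),\qquad E(v,y)\land F(u,v,y)\to I(y),\\
C_3(w_3)\land\dots\land C_n(w_n)\to H_0(\bar w,y),\qquad H_r(\bar w,y)\to I(y),\\
E(v,y)\land H_k(\bar w,y)\to H_{k+1}(\bar w,y)\quad(k\text{ even}),\\
C_1(u)\land H_k(\bar w,y)\to H_{k+1}(\bar w,y)\quad(k\text{ odd}).
\end{gathered}
\end{equation}
So a network cannot contain a stem, an edge, and a point of colour $1$ all together. The point of the construction is that this conflict involves $n+1$ points and takes $r$ steps to derive.

For labellings $K$ and $N$ of sets containing $Y$, write $K\le_YN$ if every basic relation that holds of a tuple from $Y$ in $K$ also holds of it in $N$.

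\begin{lemma}\label{l:extension}
Let $Y,A,B$ be disjoint sets, and let $K$ and $N$ be $e$-networks on $Y\cup A$ and $Y\cup B$, respectively, with $K\le_YN$. Then $K$ extends to an $e$-network $K'$ on $Y\cup A\cup B$ such that $K'\le_{Y\cup B}N$.
\end{lemma}
\begin{proof}
Make a point of $B$ active if it is active in $N$, and idle otherwise. It remains to define edges and heights at each active $y\in B$.

If no point of $Y$ has colour $1$ in $K$, put no edges at $y$ and let all heights at $y$ be $0$. Otherwise, let $(v,y)$ be an edge if and only if $v\in Y$ has colour $2$ in $K$ and $(v,y)$ is an edge of $N$. In this case, give $(\bar w,y)$ its height in $N$ if the stem $\bar w$ of $K$ lies in $Y$, and the height $e$ if it does not. Since $N$ then has a point of colour $1$, the copied heights are even, and hence are equal to $e$ if $y$ lies on an edge. So in both cases $K'$ is an $e$-network.

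The requirement $K'\le_{Y\cup B}N$ is clear for $C_i$ and $I$. Suppose that $E$, $F$, or $H_k$ holds in $K'$ of a tuple from $Y\cup B$ with last entry $y$. The other entries are coloured, so they lie in $Y$ and have the same colours in $N$. If $y\in Y$, the relation holds in $N$ by assumption. If $y\in B$ is idle in $K'$, it holds because $I(y)$ holds in $N$. If $y\in B$ is active, then in the first case the relation can only be $H_0$, and in the second case it was copied from $N$.
\end{proof}

The \emph{type} $\tp_N(x)$ of a $k$-tuple $x$ in a labelling $N$ is the set of basic relations, equalities, and negated equalities, in variables indexed by $[k]$, that $x$ satisfies. Types are ordered by inclusion, so comparable types specify the same equalities. For $\omega=\tp_N(x)$, let $\omega\sigma:=\tp_N(x\sigma)$, and let $\omega^{-i}$ be the part of $\omega$ that does not mention the $i$th variable. Let $P$ be the finite poset of types of $n$-tuples in networks, and $Q^e_k$ the finite poset of types of $k$-tuples in $e$-networks.

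For a finite lattice $\alg{G}$, let $\alg{M}_r(\alg{G})$ be the $n$-algebra of all order-preserving maps $f\colon P\to G$, with pointwise lattice operations, $(\sub_\sigma f)(\omega):=f(\omega\sigma)$, and
\[
(\exists_if)(\omega):=\bigvee\{f(\eta)\mid\eta^{-i}\subseteq\omega^{-i}\},\qquad
(\forall_if)(\omega):=\bigwedge\{f(\eta)\mid\eta^{-i}\supseteq\omega^{-i}\}.
\]
The same formulas define operations on the order-preserving maps $Q^e_k\to G$. For $k=n$, we denote the resulting $n$-algebra by $\alg{M}^e_r(\alg{G})$.

\begin{lemma}\label{l:functional}
If $\alg{G}$ is a finite member of a variety $\V$ of lattices, then $\alg{M}^e_r(\alg{G})\in\Sn(\V)$.
\end{lemma}
\begin{proof}
Let $X$ be an infinite set and $\Omega$ the set of $e$-networks on $X$. Say that $Y\subseteq X$ \emph{supports} $d\in G^\Omega$ if $K\le_YN$ implies $d(K)\le d(N)$. The elements with a finite support form a sublattice $\alg{L}$ of $\alg{G}^\Omega$, so $\alg{L}\in\V$. For $k\ge n$ and an order-preserving map $f\colon Q^e_k\to G$, define $\hat f\colon X^k\to L$ by
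\[
\hat f(x)(N):=f(\tp_N(x)).
\]
The map $f\mapsto\hat f$ is injective and preserves lattice operations and substitutions. We show that $\widehat{\exists_if}(x)$ and $\widehat{\forall_if}(x)$ are the join and meet in $\alg{L}$ of $Z:=\{\hat f(x[i\mapsto u])\mid u\in X\}$. They are clearly an upper and a lower bound.

Let $d\in L$ have a finite support $W\supseteq\ran x$, and let $Y:=\{x_j\mid j\ne i\}$. Consider $N\in\Omega$ and $\eta\in Q_k^e$ such that $\eta^{-i}$ is comparable with $\tp_N(x)^{-i}$. Then $\eta=\tp_K(x[i\mapsto u])$ for some $e$-network $K$ on $Y\cup\{u\}$, where either $u\in Y$ or $u\in X\setminus W$. In what follows, we extend $e$-networks to $X$ by idle points.

Suppose that $d$ is an upper bound of $Z$ and $\eta^{-i}\subseteq\tp_N(x)^{-i}$, so that $K\le_YN$. By Lemma~\ref{l:extension}, $K$ extends to some $K'\in\Omega$ with $K'\le_WN$, and
\[
f(\eta)=\hat f(x[i\mapsto u])(K')\le d(K')\le d(N).
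\]
Hence $\widehat{\exists_if}(x)\le d$. Now suppose that $d$ is a lower bound of $Z$ and $\eta^{-i}\supseteq\tp_N(x)^{-i}$, so that $N\le_YK$. By the same lemma, the restriction of $N$ to $W$ extends to some $N'\in\Omega$ with $N'\le_{Y\cup\{u\}}K$, and
\[
d(N)=d(N')\le\hat f(x[i\mapsto u])(N')\le f(\eta).
\]
Hence $d\le\widehat{\forall_if}(x)$.

The case $k=n$ represents $\alg{M}^e_r(\alg{G})$ as a functional algebra over $\alg{L}$. If the predicate symbols are interpreted by elements of this algebra, then, by induction, every formula in $x_1,\dots,x_k$ has a value of the form $\hat f$ for some order-preserving $f\colon Q_k^e\to G$. So the algebra is safe.
\end{proof}

\begin{proposition}\label{p:almost}
Let $\alg{G}$ be a finite member of a variety $\V$ of lattices. Then every first-order sentence true in $\Sn(\V)$ is true in $\alg{M}_r(\alg{G})$ for all sufficiently large $r$.
\end{proposition}
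\begin{proof}
By Lemma~\ref{l:classes}(b), it suffices to consider a universal sentence, with $p$ subterms, say. Suppose that it fails in $\alg{M}_r(\alg{G})$, where $r\ge2p|G|n^n$, and let $\Psi$ be the set of values of its subterms under a refuting evaluation. We show that it also fails in some $\alg{M}_r^e(\alg{G})$, contradicting Lemma~\ref{l:functional}.

For $k<r$, let $N_k$ be the network on a fixed set of $n-1$ points that consists of a stem and an active point, with height $k$. For each $f\in\Psi$ and $n$-tuple $x$ of these points, $f(\tp_{N_k}(x))$ is non-decreasing in $k$, and so changes fewer than $|G|$ times. By the choice of $r$, there is an even $e\le r-2$ such that
\begin{equation}\label{eq:gap}
f(\tp_{N_e}(x))=f(\tp_{N_{e+1}}(x))\quad\text{for all $f\in\Psi$ and all $x$.}
\end{equation}

An $e$-network on at most $n$ points is a network unless it consists of exactly a stem $\bar w$ and an edge $(v,y)$, with $\ell(\bar w,y)=e$. In this case, it becomes a network when the height is changed to $e+1$. This defines a map $\kappa\colon Q_n^e\to P$ that is the identity on $P$ and adds one instance of $H_{e+1}$ to every other type. By~\eqref{eq:laws}, $\kappa(\omega)$ is the least member of $P$ containing $\omega$, so $\kappa$ is order-preserving. Moreover,
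\begin{equation}\label{eq:kappa}
f(\kappa(\omega)\sigma)=f(\kappa(\omega\sigma))\quad\text{for all $f\in\Psi$, $\omega\in Q_n^e$, and $\sigma\colon[n]\to[n]$.}
\end{equation}
Indeed, the two types coincide unless $\omega\notin P$ and $\sigma$ selects exactly the points of $\bar w$ and $y$, and then~\eqref{eq:gap} applies.

The map $f\mapsto f\kappa$ is a lattice embedding of $\alg{M}_r(\alg{G})$ into $\alg{M}^e_r(\alg{G})$, and, by~\eqref{eq:kappa}, $(\sub_\sigma f)\kappa=\sub_\sigma(f\kappa)$ for $f\in\Psi$. Suppose now that $f^*=\exists_if\in\Psi$, and let $\sigma$ send $i$ to some $j\ne i$ and fix all other indices. For each $\omega\in Q^e_n$, we have $\omega\sigma\in P$ and $(\omega\sigma)^{-i}=\omega^{-i}$. Since $f^*(\eta)$ depends only on $\eta^{-i}$, it follows from~\eqref{eq:kappa} that
\[
f^*(\kappa(\omega))=f^*(\kappa(\omega)\sigma)=f^*(\omega\sigma)=\bigvee\{f(\eta)\mid\eta\in P,\ \eta^{-i}\subseteq\omega^{-i}\}.
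\]
Hence $f^*\kappa\le\exists_i(f\kappa)$. The same formula shows that if $\eta\in Q^e_n$ and $\eta^{-i}\subseteq\omega^{-i}$, then $f(\kappa(\eta))\le f^*(\kappa(\eta))\le f^*(\kappa(\omega))$. So $f^*\kappa=\exists_i(f\kappa)$. The argument for $\forall_i$ is dual. Composing the refuting evaluation with $f\mapsto f\kappa$ therefore refutes the sentence in $\alg{M}^e_r(\alg{G})$.
\end{proof}

\section{A classification theorem}\label{s:classification}

We now show that the conflict described by~\eqref{eq:laws} can be realized only in a lattice of values that is more complicated than $\alg{G}$. The proof keeps track of lower and upper approximations to elements separately, a device familiar from McKenzie's work on bounded homomorphisms~\cite{McK72}.

\begin{proposition}\label{p:step}
Let $\V$ be a variety of lattices and $m\ge0$. If $\alg{M}_r(\alg{T}_m)$ satisfies all the equations valid in $\Fn(\V)$ for some $r$, then $\alg{T}_{m+1}\in\V$.
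\end{proposition}
\begin{proof}
Let $\alg{G}:=\alg{T}_m$, with least element $0$. By Lemma~\ref{l:classes}(a), there is a surjective homomorphism $h\colon\alg{B}\to\alg{M}_r(\alg{G})$, where $\alg{B}$ is functional over some $\alg{L}\in\V$, with domain $X$. Let $Y:=\{v_1,\dots,v_n,y\}$ be a set of $n+1$ variables and let $\alg{D}:=\alg{L}^{X^Y}\in\V$. We show that $\alg{T}_{m+1}$ is a homomorphic image of a sublattice of $\alg{D}$.

A \emph{chart} is an injective tuple $\xi\in Y^n$. For $f\in B$, let $f[\xi]\in D$ send each $\theta\colon Y\to X$ to $f(\theta\xi)$. A \emph{condition} is a formula built from the basic relations and $\bot$ using $\land$ and $\lor$ that contains at most $n$ variables, all from $Y$. A chart $\xi$ \emph{covers} a condition $\varphi$ if it lists all the variables of $\varphi$. In this case, for $\omega\in P$, we write $\omega\models_\xi\varphi$ if $\varphi$ holds when $\xi$ is interpreted as a tuple of type $\omega$. For $g\in G$ and $d\in D$, we write
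\begin{itemize}
\item $(g,\varphi)\preceq d$ if there are a chart $\xi$ covering $\varphi$ and $f\in B$ such that $f[\xi]\le d$, and $h(f)(\omega)\ge g$ whenever $\omega\models_\xi\varphi$;
\item $d\preceq(g,\varphi)$ if there are a chart $\xi$ covering $\varphi$ and $f\in B$ such that $d\le f[\xi]$, and $h(f)(\omega)\le g$ whenever $\omega\not\models_\xi\varphi$.
\end{itemize}
Informally, these say that $g\land\varphi\le d$ and $d\le g\lor\varphi$.

In both definitions, if one covering chart has a witness $f$, then every covering chart does. Indeed, two charts covering $\varphi$ differ by a permutation and at most one replacement of an entry $\xi_i$ that does not occur in $\varphi$. To pass from $\xi$ to $\xi\pi$, replace $f$ by $\sub_{\pi^{-1}}f$. To replace $\xi_i$, use $\forall_if$ in the first definition and $\exists_if$ in the second. These functions do not depend on their $i$th argument, and the requirement on their image under $h$ is met because $\varphi$ is positive and does not contain $\xi_i$.

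Taking meets and joins of witnesses in a common chart now yields the following rules, where $\star$ is either $\land$ or $\lor$.
\begin{enumerate}
\item[(R1)] If $(g,\varphi)\preceq d$ and $(g',\varphi)\preceq d'$, then $(g'',\varphi)\preceq d\star d'$ for all $g''\le g\star g'$. If $d\preceq(g,\varphi)$ and $d'\preceq(g',\varphi)$, then $d\star d'\preceq(g'',\varphi)$ for all $g''\ge g\star g'$.
\item[(R2)] Suppose that a single chart covers $\varphi_1,\dots,\varphi_k,\psi$. If $\psi\to\bigvee_j\varphi_j$ holds in all networks and $(g,\varphi_j)\preceq d$ for all $j$, then $(g,\psi)\preceq d$. If $\bigwedge_j\varphi_j\to\psi$ holds in all networks and $d\preceq(g,\varphi_j)$ for all $j$, then $d\preceq(g,\psi)$.
\end{enumerate}
We use the following conditions, the index of $\cu_j$ ranging over $\{1,3,\dots,n\}$:
\begin{gather*}
\ca:=C_1(v_1)\land\dots\land C_n(v_n),\qquad \cb:=E(v_2,y),\qquad \cc:=F(v_1,v_2,y),\\
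\ck:=\cc\lor I(y),\qquad \cu_1:=C_1(v_1),\qquad \cu_j:=C_j(v_j)\lor\cc\quad(3\le j\le n).
\end{gather*}
They have the following three properties.

\smallskip
\noindent(A) \emph{If $(g,\cb)\preceq d$ and $(g,\cc)\preceq d$, then $(g,\ca)\preceq d$.}

By~\eqref{eq:laws} and (R2), $(g,C_1(v_1)\land C_2(v_2))\preceq d$, and a second application of (R2) gives the claim.

\smallskip
\noindent(B) \emph{If $d\preceq(g,\cb)$ and $d\preceq(g,\cu_j)$ for all $j$, then $d\preceq(g,\ck)$.}

We use~\eqref{eq:laws} and (R2) repeatedly. For $j\ge3$, the implication $\cu_j\land\cb\to C_j(v_j)\lor I(y)$ has four variables. Since $n\ge4$, we obtain $d\preceq(g,C_j(v_j)\lor I(y))$. Hence $d\preceq(g,\chi_0)$, where
\[
\chi_k:=H_k(v_3,\dots,v_n,y)\lor I(y).
\]
Each of the implications $\cb\land\chi_k\to\chi_{k+1}$, for even $k$, and $\cu_1\land\chi_k\to\chi_{k+1}$, for odd $k$, has $n$ variables. So $d\preceq(g,\chi_r)$, then $d\preceq(g,I(y))$, and finally $d\preceq(g,\ck)$.

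\smallskip
\noindent(C) \emph{If $(\varphi,\psi)$ is one of $(\cb,\cu_1)$, $(\cc,\cb)$, $(\ca,\ck)$, and $(g,\varphi)\preceq d\preceq(g',\psi)$, then $g\le g'$.}

In the first two cases, take witnesses $f$ and $f'$ in a common chart. Then $f\le f'$, and some $\omega\in P$ satisfies $\varphi$ but not $\psi$, so $g\le h(f)(\omega)\le h(f')(\omega)\le g'$. In the third case, take witnesses in the charts $(v_1,\dots,v_n)$ and $(v_1,\dots,v_{n-1},y)$. Then $f(x[n\mapsto u])\le f'(x)$ for all $x\in X^n$ and $u\in X$, so $\exists_nf\le f'$. Let $\eta$ be the type of $n$ points with colours $1,\dots,n$. Let $\omega$ be the type of $n-1$ points with colours $1,\dots,n-1$, followed by an active point that forms an edge with the second point. The first labelling has no active point and the second has no stem, so both are networks. As $\eta$ satisfies $\ca$, $\omega$ does not satisfy $\ck$, and $\eta^{-n}=\omega^{-n}$,
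\[
g\le h(f)(\eta)\le h(\exists_nf)(\omega)\le h(f')(\omega)\le g'.
\]

Now write the elements of $T_{m+1}$ as quadruples $z=(q,\alpha,\beta,\gamma)$, as in~\eqref{eq:quad}, and define the following elements of $G$:
\[
z_{\ca}:=(q,\alpha),\quad z_{\cb}:=(q,\beta),\quad z_{\cc}:=(q,\gamma),\quad z_{\ck}:=z_{\ca}\lor z_{\cb}=(q,\alpha\cup\beta).
\]
Let $R$ be the set of pairs $(z,d)\in T_{m+1}\times D$ such that
\begin{gather}
(z_{\ca},\ca)\preceq d,\qquad(z_{\cb},\cb)\preceq d,\qquad(z_{\cc},\cc)\preceq d,\label{eq:lower}\\
d\preceq(z_{\cb},\cu_j)\text{ for all }j,\qquad d\preceq(z_{\cc},\cb),\qquad d\preceq(z_{\ck},\ck).\label{eq:upper}
\end{gather}
It suffices to show that $R$ is a sublattice of $\alg{T}_{m+1}\times\alg{D}$, that every $z$ occurs in some pair of $R$, and that $d$ determines $z$.

Let $(z,d),(z',d')\in R$ and consider first $z'':=z\lor z'$. Rule (R1) yields all of~\eqref{eq:lower} and~\eqref{eq:upper} for $(z'',d\lor d')$, except for the first relation. It also yields $(z_{\ca}\lor z'_{\ca},\ca)\preceq d\lor d'$ and, together with (A), $(z''_{\cb}\land z''_{\cc},\ca)\preceq d\lor d'$. By~\eqref{eq:join}, $z''_{\ca}=z_{\ca}\lor z'_{\ca}\lor(z''_{\cb}\land z''_{\cc})$, so the first relation follows by (R1).

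Next, consider $z'':=z\land z'$. Here (R1) yields everything for $(z'',d\land d')$, except for the last relation. It also yields $d\land d'\preceq(z_{\ck}\land z'_{\ck},\ck)$ and, together with (B), $d\land d'\preceq(z''_{\cb}\lor z''_{\cc},\ck)$. By~\eqref{eq:quad}, $(\alpha\cup\beta)\cap\gamma=\alpha$, and likewise for $z'$, so
\[
(\alpha\cup\beta)\cap(\alpha'\cup\beta')\cap\big((\beta\cap\beta')\cup(\gamma\cap\gamma')\big)=(\alpha\cap\alpha')\cup(\beta\cap\beta').
\]
That is, $z_{\ck}\land z'_{\ck}\land(z''_{\cb}\lor z''_{\cc})=z''_{\ck}$, and the last relation follows by (R1). So $R$ is closed under joins and meets.

Given $z\in T_{m+1}$ and $\varphi\in\{\ca,\cb,\cc\}$, choose a chart $\xi$ covering $\varphi$, and $f\in B$ such that $h(f)(\omega)$ is $z_\varphi$ if $\omega\models_\xi\varphi$, and $0$ otherwise. Then $d_\varphi:=f[\xi]$ satisfies
\[
(z_\varphi,\varphi)\preceq d_\varphi,\qquad d_\varphi\preceq(z_\varphi,\bot),\qquad d_\varphi\preceq(0,\varphi).
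\]
By (R2), the second relation gives $d_\varphi\preceq(z_\varphi,\psi)$ for every condition $\psi$. The third gives $d_{\cc}\preceq(0,\cu_j)$, $d_{\cc}\preceq(0,\ck)$, and, passing through $C_j(v_j)$, also $d_{\ca}\preceq(0,\cu_j)$. Since $z_{\ca}\le z_{\cc}$, it follows by (R1) that $(z,d_{\ca}\lor d_{\cb}\lor d_{\cc})\in R$.

Finally, suppose that $(z,d),(z',d)\in R$. By (C), $z_{\cb}\le z'_{\cb}$, $z_{\cc}\le z'_{\cc}$, and $z_{\ca}\le z'_{\ck}$. So $q\le q'$, $\beta\subseteq\beta'$, $\gamma\subseteq\gamma'$, and $\alpha\subseteq(\alpha'\cup\beta')\cap\gamma'=\alpha'$. That is, $z\le z'$ and, by symmetry, $z=z'$.
\end{proof}

We can now combine the results of the previous sections.

\begin{theorem}\label{t:main}
For any variety $\V$ of lattices and any $n\ge4$, the following are equivalent.
\begin{enumerate}
\item[(1)] $\V$ is trivial or is the variety of all lattices.
\item[(2)] The $n$-variable fragment of the first-order logic over $\V$ is finitely axiomatizable.
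\item[(3)] There is a first-order sentence true in $\Sn(\V)$ that, together with the lattice equations valid in $\V$, implies all the equations valid in $\Fn(\V)$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\V$ is trivial, the fragment is axiomatized by $p\approx q$, so (1) implies (2) by Corollary~\ref{c:positive}. Since $\Sn(\V)\subseteq\Fn(\V)$, (2) implies (3).

Suppose that $\V$ is non-trivial and that the sentence $\Theta$ is as in (3). We prove by induction that $\alg{T}_m\in\V$ for all $m\ge0$. The two-element chain $\alg{T}_0$ belongs to every non-trivial variety of lattices. If $\alg{T}_m\in\V$, then, by Proposition~\ref{p:almost}, $\alg{M}_r(\alg{T}_m)$ satisfies $\Theta$ for some $r$. Its lattice reduct is a sublattice of a power of $\alg{T}_m$, and so belongs to $\V$. Hence $\alg{M}_r(\alg{T}_m)$ satisfies all the equations valid in $\Fn(\V)$, and $\alg{T}_{m+1}\in\V$, by Proposition~\ref{p:step}. By Theorem~\ref{t:generate}, $\V$ is therefore the variety of all lattices.
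\end{proof}

\begin{example}
For each $n\ge4$, the $n$-variable fragments of the first-order logics over distributive lattices, over modular lattices, and over the variety generated by any non-trivial finite lattice are not finitely axiomatizable. More generally, adding to first-order lattice logic any lattice equation that holds in the two-element chain, but not in all lattices, destroys the finite axiomatizability of all these fragments.
\end{example}

\section{Concluding remarks}\label{s:concluding}

Corollary~\ref{c:positive} holds for all $n$, but Theorem~\ref{t:main} leaves open the case of proper non-trivial varieties and $n\le3$. The fourth variable is needed in the first step of property (B) in the proof of Proposition~\ref{p:step}. In view of the classical situation, it is natural to ask whether the classification also holds for $n=3$. Section~\ref{s:sequence} does not depend on $n$, so only the networks and the conditions defined from them would have to be replaced.

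We have used the semantics of safe structures throughout. For lattices and ortholattices, Theorem~\ref{t:representation} shows that restricting to complete algebras of truth values makes no difference. For a proper variety of lattices, this restriction may produce a stronger logic, and our negative result does not address it, since the lattices constructed in Lemma~\ref{l:functional} need not be complete.

Finally, one may ask for the corresponding classification of varieties of ortholattices. The variety of all ortholattices has finitely axiomatizable $n$-variable fragments for every $n$, while Boolean algebras do not for $n\ge3$. The algebras of Section~\ref{s:almost} consist of order-preserving maps and are not closed under complementation, so a different construction would be needed to decide whether the variety of all ortholattices is again the only non-trivial exception.

\end{document}
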